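\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Long runs of real quadratic fields with large class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Class number, real quadratic field, fundamental unit, special $L$-values}
\subjclass[2020]{Primary 11R29; Secondary 11R11, 11D09, 11M20.}

\begin{document}

\begin{abstract}
For $k\leq(\frac16-\epsilon)\log x$ we find $x^{1/2-o(1)}e^{-k}$ integers $d\leq x$ such that each of $\QQ(\sqrt{d+1}),\dots,\QQ(\sqrt{d+k})$ has class number $\gg\frac{\sqrt d}{\log d}\big(\frac{\log\log d}{k}+\frac1{\sqrt k}\big)$. By classifying the clusters of small fundamental units, we show that the order $\log x$ of the range is optimal, and that so are the count and the size once $k\geq(\log\log x)^{21}$.
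\end{abstract}

\maketitle

\section{Introduction}

Write $h(n)$ for the class number of $\QQ(\sqrt n)$, and put $h(n)=0$ if $n$ is a square. Gauss expected infinitely many real quadratic fields to have class number one, and this remains unproved. Large values are better understood. Montgomery and Weinberger \cite{MW} showed that
\begin{equation}\label{eq:MW}
h(d)\gg\frac{\sqrt d}{\log d}\log\log d
\end{equation}
infinitely often, which matches Littlewood's upper bound under the Generalized Riemann Hypothesis \cite{Li}. Lamzouri \cite{La} obtained \eqref{eq:MW} with an explicit constant for $x^{1/2-o(1)}$ integers $d\leq x$.

Cherubini, Fazzari, Granville, Kala and Yatsyna \cite{CFGKY} discovered that such fields come in runs. For fixed $k$, they found $x^{1/2-o(1)}$ integers $d\leq x$ such that \eqref{eq:MW} holds at each of $d+1,\dots,d+k$. Their implied constant is of order $k^{-5/2}$, or $k^{-2}$ for the geometric mean of the class numbers, and their argument requires $k\ll\log\log x$. Our first theorem improves the constant to $k^{-1}$ and allows exponentially longer runs.

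\begin{theorem}\label{T1}
Fix $\epsilon>0$, let $x$ be large and let $1\leq k\leq(\frac16-\epsilon)\log x$. There are at least $x^{1/2-o(1)}e^{-k}$ integers $x/4<d\leq x$ such that
\[
h(d+j)\gg\frac{\sqrt d}{\log d}\bigg(\frac{\log\log d}{k}+\frac1{\sqrt k}\bigg),\qquad\forall\;j=1,\dots,k,
\]
with an absolute implied constant. If $k\geq(\log\log x)^2$, there are at least $x^{1/2}e^{-(1+o(1))k}$ such integers.
\end{theorem}

For $k\geq(\log\log x)^2$, this bound takes the form
\begin{equation}\label{eq:run}
h(d+j)\geq\frac{c\sqrt d}{\sqrt k\log d},\qquad\forall\;j=1,\dots,k.
\end{equation}
Let $N(x,k,c)$ be the number of $d\leq x$ satisfying \eqref{eq:run}. We prove the following converse.

\begin{theorem}\label{T2}
Fix $\epsilon>0$, let $x$ be large and let $(\log\log x)^{21}\leq k\leq\log x$.

$(i)$ For every fixed $c>0$ we have $N(x,k,c)\leq x^{1/2}e^{-(1+o(1))k}+O(x^\epsilon)$.

$(ii)$ For every fixed $B>0$ there is $c=c(B,\epsilon)$ with $N(x,k,c)\leq x^{1/2}e^{-Bk}+O(x^\epsilon)$.
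\end{theorem}

Thus, where the two ranges overlap, $N(x,k,c)=x^{1/2}e^{-(1+o(1))k}$ for every small fixed $c$, and this fails for large $c$. Part $(i)$ also leaves at most $O(x^\epsilon)$ runs of length $(\frac12+\epsilon)\log x$. To exclude these we need the bound
\begin{equation}\label{eq:litt}
L(1,\chi)\ll\log\log D\quad\text{for all primitive quadratic characters of conductor }D\geq5.
\end{equation}
By Littlewood's argument (see \cite[Lemma 2.1]{GS}), this follows from any fixed zero-free half-plane for Dirichlet $L$-functions. The recent preprint \cite{QRH} establishes the half-plane $\Re s>7/8$, and hence \eqref{eq:litt}. Only the next theorem depends on it.

\begin{theorem}\label{T3}
Assume \eqref{eq:litt} and fix $c,\epsilon>0$. If $d$ is large and \eqref{eq:run} holds, then $k\leq(\frac12+\epsilon)\log d$.
\end{theorem}

In particular, for small $c>0$, the longest run of consecutive $n\leq x$ with $h(n)\geq c\sqrt n/(\log n)^{3/2}$ has length between $(\frac16-o(1))\log x$ and $(\frac12+o(1))\log x$. We do not close the gap between these constants. The value $\frac16$ is forced only by our sieve for square factors.

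Theorem \ref{T1} uses the family $d=(m\cdot\mathrm{lcm}[1,\dots,k])^2$ of \cite{CFGKY}, but arranges the values of the characters in a different way. The main ingredient in Theorems \ref{T2} and \ref{T3} is an inverse theorem (Proposition \ref{inverse}): if enough integers close to $d$ have fundamental units of polynomial size, then $d$ is very close to the square of a rational number with small denominator. It implies that all long runs arise from families of the same kind.

\subsection*{Heuristic}
The two terms in Theorem \ref{T1} can be explained as follows. A factor $s^2$ of $d+j$ costs a factor $s$ in $h(d+j)$, and some $d+j$ is divisible by $\lfloor\sqrt k\rfloor^2$. This accounts for $1/\sqrt k$. Next, by choosing $d$ modulo $p$ one can make about $\log p$ of the numbers $d+j$ quadratic residues. If the fields form a queue, the $r$-th one is therefore served by the primes above $e^r$, and its $L$-value has size $(\log\log d)/r$. About $k/s$ of the $d+j$ have a square factor of size at least $s^2$. If these go first, they lose $s\cdot k/s=k$ in total, whatever the value of $s$.

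\medskip

Runs of fields with large class numbers have also been studied for pure fields of higher degree \cite{BY,DK} and for cubic fields ordered by discriminant \cite{KP}. As for small units, Hooley \cite{Ho} conjectured that Pell's equation has a nontrivial solution of size at most $d^A$ for only $x^{1/2+o(1)}$ integers $d\leq x$. For large $A$ the best bound we know is Diao's $O(x^{1-c/A^2})$ \cite{Di}, proved by the approximate determinant method. For tuples, the inverse theorem lets us reach the exponent $1/2$.

\medskip

Finally, in Section \ref{S4} we return to fixed $k\geq2$ and study the geometric mean. Put
\[
\mu_k(p)=\max_{a\in\ZZ}\frac1k\sum_{j=1}^k\leg{a+j}{p},\qquad G_k=\frac1k\exp\bigg(\sum_{k<p\leq e^k}\frac{\mu_k(p)}p\bigg).
\]
Averaging over $a$ gives $\mu_k(p)\geq0$, so $G_k\geq1/k$. Let $N^*(x,k,c)$ count the $d\leq x$ with
\begin{equation}\label{eq:geo}
\bigg(\prod_{j=1}^kh(d+j)\bigg)^{1/k}\geq c\,G_k\frac{\sqrt d}{\log d}\log\log d.
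\end{equation}

\begin{theorem}\label{T4}
There are absolute constants $c_1,c_2>0$ such that, for every fixed $k\geq2$,
\[
N^*(x,k,c_1)\geq x^{1/2-o(1)},\qquad N^*(x,k,c_2)\ll_kx^{1/3}.
\]
Moreover, $N^*(x,k,c)\ll_{k,c}x^{1/2}$ for every $c>0$ and every $k\geq k_1(c)$.
\end{theorem}

So $G_k$ is the true order of the best constant for the geometric mean, and for large $k$ the exponent $1/2$ is exact. If Legendre symbols behave like random signs, then $\mu_k(p)$ is usually $O(\sqrt{(\log p)/k})$, which gives $G_k\asymp1/k$. Theorem \ref{T1} would then be optimal for fixed $k$ as well. We cannot prove this estimate for $G_k$, which lies far beyond Burgess's bound.

\medskip

Throughout, $p$ is a prime, $\tau$ is the divisor function and $\vartheta(k)=\sum_{p\leq k}\log p$. Implied constants are absolute unless a dependence is indicated, and $o(1)$ is uniform in $k$ in the stated ranges.

\section{Proof of Theorem \ref{T1}}\label{S2}

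Let $s(n)^2$ be the largest square dividing $n$. For non-square $n$, let $D_n$, $\chi_n$ and $\eps_n$ be the discriminant, character and fundamental unit of $\QQ(\sqrt n)$. For square $n$ put $\chi_n=1$. Note that $\chi_n(p)=(\frac np)$ if $p\nmid2s(n)$. We have
\begin{equation}\label{eq:cnf}
h(n)=\frac{\sqrt{D_n}\,L(1,\chi_n)}{2\log\eps_n},\qquad\frac n{s(n)^2}\leq D_n\leq\frac{4n}{s(n)^2},\qquad\log\eps_n\gg\log D_n.
\end{equation}
Since $L(1,\chi_n)\ll\log D_n$, it follows that
\begin{equation}\label{eq:triv}
h(n)\ll\sqrt n/s(n).
\end{equation}

Put $E(n;y)=\prod_{p\leq y}(1-\chi_n(p)/p)^{-1}$ and $z=\sqrt{\log x}$. By \cite[Proposition 2.2]{GS}, for fixed $A>2$, all but $Q^{2/A+o(1)}$ primitive characters of conductor at most $Q$ satisfy $L(1,\chi)\sim\prod_{p\leq(\log Q)^A}(1-\chi(p)/p)^{-1}$. By Mertens' theorem, all but $O_\epsilon(x^\epsilon)$ fields with $D_n\leq8x$ therefore satisfy
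\begin{equation}\label{eq:L}
L(1,\chi_n)\asymp_\epsilon E(n;z)\asymp E(n;k)\exp\bigg(\sum_{k^2<p\leq z}\frac{\chi_n(p)}p\bigg)\qquad(2\leq k\leq\log x).
\end{equation}
We call these fields \emph{$\epsilon$-regular}. For them $L(1,\chi_n)\ll_\epsilon\log\log x$.

\medskip

We may assume that $k$ exceeds a large absolute constant $k_0$, since the case $k=k_0$ implies the smaller ones. Following \cite{CFGKY}, take
\[
P=\mathrm{lcm}[1,\dots,k],\qquad d=(mP)^2,\qquad M/2<m\leq M:=\sqrt x/P.
\]
By the prime number theorem $P\leq e^kx^{o(1)}$, so $M\geq x^{1/3+\epsilon/2}$. For $1\leq j\leq k$ the number $d+j$ is not a square, and $(mP+\sqrt{d+j})^2/j$ is a unit. Also $(d+j)/j\equiv1\pmod P$, so $(d+j)/j$ is a $p$-adic square for every $p\leq k$. Hence
\begin{equation}\label{eq:family}
\log\eps_{d+j}\ll\log d,\qquad\chi_{d+j}(p)=\chi_j(p)\quad(p\leq k).
\end{equation}

The primes up to $k$ thus cost the $j$-th field a factor $\omega_j=s(j)/E(j;k)$. Arrange $1,\dots,k$ in order of decreasing $\omega_j$, and let $r(j)$ be the position of $j$.

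\begin{lemma}\label{queue}
For $1\leq j\leq k$ we have $\omega_j\ll\sqrt k$ and $\omega_jr(j)\ll k$.
\end{lemma}

\begin{proof}
Let $1<\ell\leq k$ be squarefree, and put $f=1*\chi_\ell$ and $X=k^4$. The hyperbola method gives $\sum_{n\leq X}f(n)=XL(1,\chi_\ell)+O(k\sqrt X)$, and $L(1,\chi_\ell)\gg\ell^{-1/2}$ by \eqref{eq:cnf}. As $f$ is multiplicative and $0\leq f\leq\tau$, we also have by \cite[Theorem 2.14]{MV}
\[
\sum_{n\leq X}f(n)\ll\frac X{\log X}\sum_{n\leq X}\frac{f(n)}n\ll XE(\ell;X)\ll XE(\ell;k).
\]
Therefore $L(1,\chi_\ell)\ll E(\ell;k)$. Put $\lambda_\ell=1/L(1,\chi_\ell)$ and $\lambda_1=1$. For $j=\ell s^2$ with $\ell$ squarefree, we obtain $\omega_j\ll s\lambda_\ell\ll s\sqrt\ell\leq\sqrt k$.

Next we claim that $\sum_{\ell\leq X}\lambda_\ell^2\ll X$ for all $X\geq1$, the sum being over squarefree $\ell$. Apply \eqref{eq:L} with $x=X$ and $\epsilon=1/2$. The irregular fields contribute $O(X)$, because $\lambda_\ell\ll\ell^{1/4}$ by Siegel's theorem. For the others,
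\[
\lambda_\ell^2\ll\prod_{2<p\leq\sqrt{\log X}}\bigg(1-\frac1p\leg\ell p\bigg)^2.
\]
The right side is periodic in $\ell$, with period $O(X)$ and mean at most $\prod_p(1+p^{-2})$. This proves the claim. For $t\geq1$ it follows that
\[
\#\{j\leq k:\omega_j\geq t\}\ll\sum_{s>t}\frac k{s^2}+\sum_{s\leq t}\frac{s^2}{t^2}\sum_{\ell\leq k/s^2}\lambda_\ell^2\ll\frac kt.
\]
Taking $t=\omega_j$ gives $\omega_jr(j)\ll k$ if $\omega_j\geq1$, and otherwise this bound is trivial.
\end{proof}

We now show that a prime $p$ can favour about $\log p$ of the fields without harming the others.

\begin{lemma}\label{weil}
Let $p>k^2$ and let $I\subseteq\{1,\dots,k\}$ with $|I|\leq\frac1{10}\log p$. Let $\Omega$ be the set of $m\pmod p$ with $(\frac{d+i}p)=1$ for all $i\in I$. Then $|\Omega|\geq p^{9/10}$, and for $j\in\{1,\dots,k\}\setminus I$ the mean of $(\frac{d+j}p)$ over $\Omega$ is $O(p^{-1/4})$.
\end{lemma}

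\begin{proof}
The polynomials $P^2m^2+j$ are squarefree and pairwise coprime modulo $p$. Apart from at most $2|I|$ values of $m$, the indicator function of $\Omega$ is $2^{-|I|}\prod_{i\in I}(1+(\frac{d+i}p))$. Expand the product and use Weil's bound $|\sum_m(\frac{f(m)}p)|\leq(\deg f)\sqrt p$ for non-constant squarefree $f$ \cite[Theorem 11.23]{IK}. This gives
\[
|\Omega|=2^{-|I|}p+O(\sqrt p\log p),\qquad\sum_{m\in\Omega}\leg{d+j}p\ll\sqrt p\log p.
\]
Since $2^{|I|}\leq p^{0.07}$, the lemma follows.
\end{proof}

For $k^2<p\leq z$, let $I_p=\{j:r(j)\leq\frac1{10}\log p\}$ if $k<(\log\log x)^2$, and let $I_p=\emptyset$ otherwise. Let $\Omega_p$ be the corresponding set from Lemma \ref{weil}. For all other $p$, let $\Omega_p$ consist of all residues. Put
\[
q=\prod_{k^2<p\leq z}p=x^{o(1)},\qquad\rho=\prod_{p\mid q}\frac{|\Omega_p|}p\geq\frac1q.
\]
The set $\mathcal M$ of $m\in(M/2,M]$ that lie in every $\Omega_p$ has $(1+o(1))\rho M/2$ elements.

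\begin{lemma}\label{sieve}
For at least half of the $m\in\mathcal M$, the following hold for all $j=1,\dots,k$:

$(a)$ no prime $p>k$ has $p^2\mid d+j$, so that $s(d+j)=s(j)$;

$(b)$ the field $\QQ(\sqrt{d+j})$ is $\frac13$-regular;

$(c)$ the sum $X_j=\sum_{p\mid q,\ j\notin I_p}\frac1p(\frac{d+j}p)$ is $O(1)$.
\end{lemma}

\begin{proof}
For $k<p\leq x^{1/3}$, condition $(a)$ excludes at most $2k$ classes modulo $p^2$. Each contains at most $\rho M/(2p|\Omega_p|)+O(q)$ elements of $\mathcal M$. The proportion removed is
\[
\ll\sum_{p>k}\frac k{p^2}+\sum_{p>k^2}\frac k{p^{19/10}}+\frac{kq^2x^{1/3}}M\ll\frac1{\log k}+o(1).
\]
If $d+j=\ell p^2$ with $p>x^{1/3}$, then $\ell\leq2x^{1/3}$ and $\ell$ is not a square. The number $mP+p\sqrt\ell$ lies in $[1,3\sqrt x]$ and generates an ideal of norm $j$. There are at most $\tau(j)$ such ideals, each with $O(\log x)$ generators in that interval. Summing over $j$ and $\ell$, we remove $O(k^2x^{1/3}\log x)=o(|\mathcal M|)$ values of $m$.

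When $(a)$ holds, $m$ is determined by $j$ and the field $\QQ(\sqrt{d+j})$. So $(b)$ removes $O(kx^{1/3})$ further values.

For $(c)$, give $\prod_{p\mid q}\Omega_p$ the uniform probability measure. The terms of $X_j$ are independent. By Lemma \ref{weil}, $X_j$ has mean $O(1)$, and its variance is at most $\sum_{p>k^2}p^{-2}\leq k^{-2}$. By Chebyshev's inequality, the probability that some $X_j$ differs from its mean by more than $1$ is at most $1/k$. As each class modulo $q$ contains $(1+o(1))M/(2q)$ integers of $(M/2,M]$, we remove a proportion at most $1/k+o(1)$ of $\mathcal M$. The total is less than $1/2$ when $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{sieve} provides $\gg\rho\sqrt x/P$ values of $d$. This is the required number, because $\rho=x^{-o(1)}$, and $\rho=1$ when $k\geq(\log\log x)^2$. For these $d$, by \eqref{eq:cnf}, \eqref{eq:L} and \eqref{eq:family},
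\[
h(d+j)\gg\frac{\sqrt d}{\omega_j\log d}\exp\bigg(\sum_{p\mid q,\ j\in I_p}\frac1p\bigg).
\]
Since $\omega_j\ll\sqrt k$, this is $\gg\sqrt d/(\sqrt k\log d)$, which suffices for $k\geq(\log\log x)^2$. For smaller $k$, the sum contains every prime with $\max(k^2,e^{10r(j)})<p\leq z$. Its exponential is therefore $\gg(\log\log x)/(r(j)+\log k)$. We conclude by noting that $\omega_j(r(j)+\log k)\ll k$, by Lemma \ref{queue}.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S3}

We begin with the inverse theorem. A small unit in $\QQ(\sqrt{d+j})$ gives a very good rational approximation to $\sqrt{d+j}$. As in the method of Bombieri and Pila \cite{BP} and its approximate versions \cite{Re,Di}, we place these approximations on an auxiliary curve. We then identify the curve by counting how many auxiliary polynomials there are.

We use the Mahler measure $\mathsf M(F)=|f|\prod_i\max(1,|w_i|)$ of a polynomial $F=f\prod_i(w-w_i)$. It is multiplicative, it is at most the maximum of $|F|$ on the unit circle, and every coefficient of $F$ is at most $2^{\deg F}\mathsf M(F)$ in absolute value.

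\begin{proposition}\label{inverse}
There is an absolute constant $C$ with the following property. Let $A\geq1$, $0<\delta\leq1$, $k\geq2$ and $\log d\geq CA^2\delta^{-2}\log k$. Suppose that for at least $CA^3\delta^{-2}$ integers $j\in[1,k]$ the number $d+j$ is not a square, $s(d+j)\leq k$ and $\eps_{d+j}\leq d^A$. Then there are coprime positive integers $a,b$ with
\[
b\leq d^\delta,\qquad|b^2d-a^2|\leq d^\delta.
\]
\end{proposition}

\begin{proof}
Put $\eta=\delta/50$, $n=\lceil8A^2/\eta\rceil$ and $e=\lceil2A\rceil+1\leq4A$. If $C$ is large, every factor $k^{O(n)}$ below is at most $d^{\eta/2}$.

Let $y(t)=\sqrt{d+t}$ and $y_j=y(j)$. For each of the given $j$ we have $2s(d+j)\eps_{d+j}\in\ZZ[y_j]$. Removing a common factor from its coordinates, we get positive integers $u_j,v_j$ with $v_j\leq d^A$ and $1\leq|u_j^2-(d+j)v_j^2|\leq4k^2$. In particular,
\begin{equation}\label{eq:approx}
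|u_j-v_jy_j|\leq\frac{4k^2}{v_j\sqrt d}.
\end{equation}
By the pigeonhole principle, there are $X\in[1,d^A]$ and a set $J$ of at least $4n$ of these $j$ such that $X\leq v_j<Xd^\eta$ for $j\in J$.

\smallskip
\emph{Step 1: many auxiliary polynomials.}
Put $B=\lfloor Xd^{1/2-\eta}\rfloor$ and $T=\lceil Xd^{2\eta}\rceil\leq d^{2A}$. There are $B^n$ polynomials $V(t)$ of degree less than $n$ with coefficients in $\{0,\dots,B-1\}$. Divide $[0,1)$ into $T$ equal intervals, and sort the $V$ according to the intervals containing the fractional parts of the first $n+e$ Taylor coefficients of $V(t)y(t)$ at $0$. Subtract one member of the largest class from all its members. We obtain at least
\begin{equation}\label{eq:many}
(B/T)^nT^{-e}\geq d^{(1/2-4\eta)n-8A^2}\geq d^{(1/2-5\eta)n}
\end{equation}
distinct $V\in\ZZ[t]$ of degree less than $n$, with coefficients bounded by $B$. For each there is $U\in\ZZ[t]$ of degree less than $n+e$ such that the first $n+e$ coefficients of $Vy-U$ are bounded by $1/T$.

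The coefficient of $t^i$ in $y(t)$ is bounded by $d^{1/2-i}$, and $BT\leq d^{e+1/2}$. So for $i\geq n+e$ the coefficient of $t^i$ in $Vy$ is bounded by $nBd^{n-i-1/2}\leq nT^{-1}d^{n+e-i}$. Consequently,
\begin{equation}\label{eq:UV}
|V(t)|\leq k^{O(n)}B,\qquad|V(t)y(t)-U(t)|\leq k^{O(n)}/T\qquad(t\in\mathbb C,\ |t|\leq k).
\end{equation}
For $j\in J$, we deduce from \eqref{eq:approx} and \eqref{eq:UV} that
\[
|u_jV(j)-v_jU(j)|\leq k^{O(n)}\bigg(\frac B{X\sqrt d}+\frac{Xd^\eta}T\bigg)\leq k^{O(n)}d^{-\eta}<1.
\]
The left side is an integer, so $u_jV(j)=v_jU(j)$.

\smallskip
\emph{Step 2: a large common factor.}
For two of our pairs $(U,V)$ and $(\tilde U,\tilde V)$, the polynomial $U\tilde V-\tilde UV$ has degree less than $3n$ and vanishes on $J$. Hence it is zero. Thus there are $U_0$ and $V_0\neq0$, coprime in $\ZZ[t]$, such that every pair is $(GU_0,GV_0)$ for some $G\in\ZZ[t]$ of degree less than $n$. By \eqref{eq:many}, one of these $G$ has a coefficient of absolute value at least $d^{1/2-5\eta}/3$. Fix this $G$ and the corresponding pair. Then $\mathsf M(G)\geq d^{1/2-6\eta}$.

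Let $R=U_0^2-(d+t)V_0^2$, which is non-zero. On the unit circle, \eqref{eq:UV} gives
\[
|G^2R|=|U-Vy|\,|U+Vy|\leq k^{O(n)}B\sqrt d/T\leq d.
\]
Therefore $\mathsf M(R)\leq H:=d^{12\eta}$.

\smallskip
\emph{Step 3: the roots.}
Factor the integer polynomial
\[
F(w)=U_0(w^2-d)+wV_0(w^2-d)=f\prod_{i=1}^m(w-w_i),\qquad m\leq4n.
\]
Since $F(w)F(-w)=R(w^2-d)$, we have $R(t)=\pm f^2\prod_i(t-r_i)$ with $r_i=w_i^2-d$. So $f^2\leq H$ and $|r_i|\leq H$, and there are signs $\sigma_i=\pm1$ with
\begin{equation}\label{eq:roots}
|w_i-\sigma_i\sqrt d|\leq H/\sqrt d.
\end{equation}

We claim that $\sigma=\sum_i\sigma_i$ is not zero. Choose $j\in J$ with $G(j)\neq0$. As $U_0$ and $V_0$ have no common root, $(U_0(j),V_0(j))$ is a non-zero multiple of $(u_j,v_j)$. Hence $R(j)$ is a non-zero integer, and
\[
\frac d{4k^2}\leq\bigg|\frac{u_j+v_jy_j}{u_j-v_jy_j}\bigg|=\bigg|\frac{F(y_j)}{F(-y_j)}\bigg|=\prod_{i=1}^m\bigg(\frac{|j-r_i|}{|y_j+\sigma_iw_i|^2}\bigg)^{\sigma_i}.
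\]
Here $d\leq|y_j+\sigma_iw_i|^2\leq9d$. If $\sigma=0$, the product is therefore at most
\[
3^m\prod_{i=1}^m|j-r_i|^{\sigma_i}=\frac{3^mf^2}{|R(j)|}\prod_{\sigma_i=1}|j-r_i|^2\leq(6k)^mH^2\leq d^{1/2},
\]
a contradiction. This proves the claim.

Now $a=|f\sum_iw_i|$ and $b=|f\sigma|$ are integers, with $1\leq b\leq m\sqrt H$. By \eqref{eq:roots} we have $|a-b\sqrt d|\leq|f|mH/\sqrt d$. Thus $a>0$ and $|b^2d-a^2|\ll m^2H^2\leq d^{25\eta}$. Dividing $a$ and $b$ by their greatest common divisor finishes the proof.
\end{proof}

The next lemma turns closeness to a square into a divisibility condition. It is a quantitative relative of Schinzel's criterion for short periods \cite{Sc}, and rests on Yamamoto's idea \cite{Ya} that elements of small norm force a large regulator.

\begin{lemma}\label{yam}
Let $n\geq10^4$ be a non-square with $D_n\geq\sqrt n$ and $\eps_n\leq n^A$, where $A\geq1$. Let $a,b$ be positive integers and $N=b^2n-a^2$. If $|N|\leq n^{1/(100A)}$, then $N\mid4a^2$.
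\end{lemma}

\begin{proof}
Let $\gamma=a+b\sqrt n$ and $\alpha=\gamma/\gamma'$, where $'$ denotes conjugation, and let $K=\lceil10A\rceil$. By Dirichlet's approximation theorem there are integers $1\leq m\leq K$ and $l$ with
\[
\big|m\log|\alpha|-2l\log\eps_n\big|\leq2(\log\eps_n)/K.
\]
The algebraic integer $\xi=\gamma^m\eps_n^{-l}$ has $|\xi\xi'|=|N|^m$ and $|\xi/\xi'|^{\pm1}\leq\eps_n^{2/K}$. So $|\xi|$ and $|\xi'|$ are at most $|N|^{K/2}\eps_n^{1/K}\leq n^{0.155}<\sqrt{D_n}/2$. Since $\xi-\xi'$ is an integer multiple of $\sqrt{D_n}$, we get $\xi=\xi'$. Then $\alpha^m$ is a unit, so $\alpha$ is an algebraic integer. Its trace is $-2-4a^2/N$.
\end{proof}

Let $k\geq7$. Given $d$ and coprime positive integers $a,b$ with $|b^2d-a^2|\leq d$, write
\[
N_j=b^2(d+j)-a^2=N_0+b^2j,\qquad W=\max_{1\leq j\leq k}|N_j|.
\]
For $J\subseteq\{1,\dots,k\}$, we say that $d$ is of \emph{Richaud--Degert type on $J$} if $a,b$ can be chosen so that $N_1,\dots,N_k$ are non-zero and $N_j\mid4a^2$ for all $j\in J$. Such integers are easy to count.

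\begin{lemma}\label{count}
$(i)$ If $d$ is of Richaud--Degert type on $J$ and $|J|\geq7$, then $(W/4k)^{|J|-1}\leq4a^2k!$. The number of such $d\leq x$ is $O_k(\sqrt x)$.

$(ii)$ The number of $d\leq x$ of Richaud--Degert type on $\{1,\dots,k\}$ is $O(k^3e^{-\vartheta(k)}\sqrt x)$. For $K\geq8$, the number of those with $W>Kk$ is $O(K^2k^2(8/K)^{(k-1)/2}\sqrt x)$.
\end{lemma}

\begin{proof}
Let $L$ be the least common multiple of the $N_j$ with $j\in J$. We bound $L$ by a well-known argument of Erd\H os. All $N_j$ are coprime to $b$. Given $p\nmid b$, choose $i\in J$ with $v_p(N_i)$ maximal. Then $v_p(N_j)\leq v_p(j-i)$ for the other $j\in J$. Since $(i-1)!\,(k-i)!$ divides $(k-1)!$, we get $\prod_{j\in J}|N_j|\leq(k-1)!\,L$.

Let $j_0$ minimize $|N_j|$ on $\{1,\dots,k\}$. Then $|N_j|\geq b^2|j-j_0|/2$, and also $|N_j|\geq W-b^2k$. Using the first bound if $W<2b^2k$ and the second otherwise, we find $|N_j|\geq W|j-j_0|/(4k)$. As $(j_0-1)!\,(k-j_0)!\geq2^{1-k}(k-1)!$, it follows that
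\begin{equation}\label{eq:lcm}
L\geq\frac{(W/4k)^{|J|-1}}{k!},\qquad\text{and}\qquad L\geq\bigg(\frac W{8k}\bigg)^{k-1}\quad\text{if }J=\{1,\dots,k\}.
\end{equation}
Since $L\mid4a^2$, this gives the inequality in $(i)$.

Now fix $W$. We have $b^2(k-1)\leq2W$, so $b\leq\sqrt W$. For each $b$ there are at most two values of $N_0$, because $N_k=W$ or $N_1=-W$. Given $b$ and $N_0$, the integer $d$ is determined by $a$. Moreover $2a\leq3b\sqrt x$, and $2a$ is a multiple of the least $g\geq1$ with $L\mid g^2$. Hence at most $6W\sqrt x/g_W$ integers $d\leq x$ occur with this $W$, where $g_W$ is the smallest $g$ that arises.

Using $g\geq\sqrt L$ and \eqref{eq:lcm}, and summing over $W$, we obtain the count in $(i)$ and the second count in $(ii)$. Finally, if $J=\{1,\dots,k\}$, then every prime $p\leq k$ with $p\nmid b$ divides some $N_j$. So $g\geq e^{\vartheta(k)}/b$. We use this for $W\leq Kk$, with $K=8e^3$, to get the first count in $(ii)$.
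\end{proof}

We now apply these tools to \eqref{eq:run}. For a typical $j$, that inequality only bounds $\eps_{d+j}$ by about $d^{\sqrt k}$, which is too weak for Proposition \ref{inverse}. We therefore start from the $d+j$ with large square factors and work down to the others.

\begin{proposition}\label{structure}
Fix $c,\kappa>0$ and let $k$ be large in terms of $c$ and $\kappa$. Suppose that $k\leq\kappa\log d$, that \eqref{eq:run} holds, and that $L(1,\chi_{d+j})\leq k^{1/20}$ for $j=1,\dots,k$. Then $d$ is of Richaud--Degert type on $\{1,\dots,k\}$, and $s(d+j)\leq k$ for $j=1,\dots,k$.
\end{proposition}

\begin{proof}
Implied constants may depend on $c$ and $\kappa$. Write $s_j=s(d+j)$. By \eqref{eq:cnf},
\begin{equation}\label{eq:reg}
\log\eps_{d+j}\ll\frac{k^{0.55}}{s_j}\log d.
\end{equation}
Hence $s_j\ll(\log d)^2$, so that $D_{d+j}\geq\sqrt{d+j}$ and $\log\eps_{d+j}\gg\log d$. Using \eqref{eq:reg} again, we get $s_j\ll k^{0.55}$, and so $s_j\leq k$.

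For $1\leq S\leq\sqrt k/2$, let $J(S)=\{j\leq k:s_j\geq S\}$. Each integer $s\in[S,2S]$ divides $s_j$ for $\gg k/S^2$ values of $j$, while $\tau(s_j)\ll k^{0.01}$. Thus $|J(S)|\gg k^{0.99}/S$.

On $J(\sqrt k/2)$, which has $\gg k^{0.49}$ elements, we have $\eps_{d+j}\leq d^A$ with $A\asymp k^{0.05}$. Proposition \ref{inverse} applies with $\delta=k^{-0.16}$, since $A^3\delta^{-2}\ll k^{0.47}$ and $k\ll\log d$. It provides $a,b$ with $|N_0|\leq d^\delta$ and $W\leq d^{4\delta}$. The $N_j$ are non-zero, because no $d+j$ is a square.

On $J(k^{0.4})$ we can take $A\asymp k^{0.15}$, so that $4\delta\leq1/(100A)$. By Lemma \ref{yam}, $d$ is of Richaud--Degert type on this set, which has $\gg k^{0.59}$ elements. Lemma \ref{count}$(i)$ then improves the bound on $W$ to
\[
\log W\ll\log k+\frac{\log d+k\log k}{k^{0.59}}\ll\frac{\log d}{k^{0.58}}.
\]
Finally, $A\asymp k^{0.55}$ is admissible for every $j\leq k$, and now $W\leq d^{1/(100A)}$. So Lemma \ref{yam} gives $N_j\mid4a^2$ for all $j\leq k$.
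\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If \eqref{eq:run} holds, then $s(d+j)\ll_c(\log x)^2$ by \eqref{eq:triv}. A given field therefore occurs for only $x^{o(1)}$ such $d\leq x$. After discarding $O(x^\epsilon)$ values, we may assume that $d>x^\epsilon$ and that all $k$ fields are $\frac\epsilon2$-regular. Then $L(1,\chi_{d+j})\ll_\epsilon\log\log x\leq k^{1/21}$, so Proposition \ref{structure} applies with $\kappa=1/\epsilon$. Part $(i)$ follows from Lemma \ref{count}$(ii)$.

For $(ii)$, take $c\geq1$. Choose $K=K(B)$ so that the $d$ with $W>Kk$ number at most $\frac12x^{1/2}e^{-Bk}$. There remain $O_K(k)$ pairs $(b,N_0)$, all with $b\ll_K1$. Fix one of them. We look for a field in the run that has both a large square factor and a small Euler product.

The interval $[N_1,N_k]\subseteq[-Kk,Kk]$ contains a subinterval of length $k/4$ that avoids $(-k/8,k/8)$. Pick a non-square integer $\ell\equiv N_0\pmod{b^2}$, of the same sign as this subinterval, with $|\ell|\ll_K1$. By the prime number theorem in progressions, there is a prime $s\equiv1\pmod{b^2}$ with $s\asymp_K\sqrt k$ such that $\ell s^2$ lies in the subinterval. So $N_j=\ell s^2$ for some $j\leq k$ depending only on $(b,N_0)$.

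Now $s\mid a$ and $b^2(d+j)=a^2+\ell s^2$, so $s^2\mid d+j$. Every prime $p\leq k$ with $p\nmid2b\ell s$ divides some $N_i$, and hence divides $a$. For these primes $\chi_{d+j}(p)=(\frac\ell p)$, and so $E(d+j;k)\ll_K1$. Since $s(d+j)\leq k$, we deduce from \eqref{eq:cnf} and \eqref{eq:L} that
\[
h(d+j)\ll_{K,\epsilon}\frac{\sqrt d}{\sqrt k\log d}\,e^{Y(a)},\qquad Y(a)=\sum_{k^2<p\leq z}\frac1p\leg{a^2+N_j}p.
\]
If $c$ is large in terms of $K$ and $\epsilon$, then \eqref{eq:run} forces $Y(a)\geq2$. Let $a$ run through the residues modulo $\prod_{k^2<p\leq z}p=x^{o(1)}$. The symbols are independent, and have mean $-1/p$ because $p\nmid N_j$. By Hoeffding's inequality \cite{Hf}, the proportion with $Y(a)\geq2$ is at most $\exp(-2/\sum_{p>k^2}p^{-2})\leq e^{-2k^2}$. As $a\ll_K\sqrt x$, the remaining pairs contribute $O_K(ke^{-2k^2}\sqrt x)$ in total, which is less than $\frac12x^{1/2}e^{-Bk}$.
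\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $(\frac12+\epsilon)\log d<k\leq16\log d$. By \eqref{eq:litt}, Proposition \ref{structure} applies. Lemma \ref{count}$(ii)$ with $x=d$ then gives $1\ll k^3e^{-\vartheta(k)}\sqrt d$, which is false for large $d$.

If $k>16\log d$, we rescale. Put
\[
s=\big\lfloor\sqrt{k/(2\log d)}\big\rfloor,\qquad d'=\lfloor d/s^2\rfloor,\qquad k'=\lfloor k/s^2\rfloor,
\]
so that $\log d\leq k'\leq8\log d$. The run contains no square, so $k\leq3\sqrt d$ and $d'\geq\sqrt d$. Thus $\log d'\leq k'\leq16\log d'$. For $1\leq j\leq k'$ the number $s^2(d'+j)$ lies in $(d,d+k]$. Since $d'/k'\leq2d/k$, the pair $(d',k')$ satisfies \eqref{eq:run} with $c/3$ in place of $c$. This contradicts the first case.
\end{proof}

\section{Geometric averages}\label{S4}

In this section $k$ is fixed and $x$ is large in terms of $k$. Put $S(n)=\sum_{2<p\leq z}\frac1p(\frac np)$. For $p\leq k$, the sum of the Legendre symbol over any interval is at most $p$ in absolute value. So these primes contribute $O(1)$ to the average of $S(d+j)$ over $j$. By Mertens' theorem, for every $d$,
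\begin{equation}\label{eq:avg}
\frac1k\sum_{j=1}^kS(d+j)\leq\sum_{k<p\leq e^k}\frac{\mu_k(p)}p+\sum_{e^k<p\leq z}\frac1p+O(1)=\log(G_k\log\log x)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
We start with the lower bound. For $k<k_0$ it follows from Theorem \ref{T1}. For $k\geq k_0$ we take $d=(mP)^2$ as in Section \ref{S2}, and choose a class for $m$ modulo each prime $k<p\leq z$.

If $p>e^{10k}$, Lemma \ref{weil} lets us make all $k$ symbols $(\frac{d+j}p)$ equal to $1$. For the other primes, let $a$ attain the maximum $\mu_k(p)$, and let $a'\geq a$ be the least integer that is a square modulo $p$ (possibly zero). Moving from $a$ to $a'$ deletes terms that all equal $-1$, except perhaps the last, and inserts equally many terms that are at least $-1$. So the sum drops by at most $2$. We choose $m$ with $d\equiv a'\pmod p$. With these choices, \eqref{eq:avg} is an equality up to $O(1)$.

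For each such $p$, at most one $d+j$ is divisible by $p$, and in that case $p\nmid m$. We can therefore lift the class to one modulo $p^2$ on which $p^2\nmid d+j$ for all $j$. This places $m$ in a progression of modulus $x^{o(1)}$. In it, the proportion of $m$ with $p^2\mid d+j$ for some $j$ and some $z<p\leq x^{1/3}$ is $O(k/z)+o(1)$. Larger primes and irregular fields remove $x^{1/3+o(1)}$ values, exactly as in Lemma \ref{sieve}. We are left with $x^{1/2-o(1)}$ integers $d$ satisfying $(a)$ and $(b)$ of that lemma.

For these, \eqref{eq:cnf}, \eqref{eq:L} and \eqref{eq:family} give
\[
h(d+j)\gg\frac{\sqrt d}{\log d}\cdot\frac{e^{S(d+j)}}{s(j)}\exp\bigg(-\sum_{p\mid s(j)}\frac1p\bigg)\gg\frac{\sqrt d}{\log d}\cdot\frac{e^{S(d+j)}}{s(j)^2}.
\]
As observed in \cite{CFGKY}, $\sum_{j\leq k}\log s(j)\leq k\sum_p\frac{\log p}{p^2-1}\ll k$. Taking geometric means yields \eqref{eq:geo} with an absolute constant $c_1$.

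\medskip

We turn to the upper bounds. Suppose that $d\leq x$ satisfies \eqref{eq:geo}, and write $s_j=s(d+j)$. By \eqref{eq:triv} we have $\prod_js_j\leq x^{o(1)}$. After discarding $O(x^{1/3})$ values, we may thus assume that $d>x^{1/3}$ and that all $k$ fields are $\frac14$-regular. Then $L(1,\chi_{d+j})\ll s_j^{1/2}e^{S(d+j)}$, so
\[
h(d+j)\ll\frac{\sqrt d}{\log d}\cdot\frac{e^{S(d+j)}}{T_j},\qquad T_j=\frac{s_j^{1/2}\log\eps_{d+j}}{\log d}.
\]
By \eqref{eq:geo} and \eqref{eq:avg}, the geometric mean of the $T_j$ is $O(1/c)$. On the other hand $T_j\gg1$, since either $s_j\geq(\log d)^2$ or $\log\eps_{d+j}\gg\log d$. This is a contradiction if $c=c_2$ is a large absolute constant.

For general $c$, it follows that $T_j\ll c^{-2}$ on a set $J$ with $|J|\geq k/2$. For $j\in J$ we get $s_j\ll_c(\log d)^2$, hence $\log\eps_{d+j}\gg\log d$, and hence $s_j\ll_c1$. Also $\eps_{d+j}\leq d^A$ for some $A=A(c)\geq1$. If $k\geq k_1(c)$, Proposition \ref{inverse} applies with $\delta=1/(400A)$ and gives $W\leq d^{4\delta}$. By Lemma \ref{yam}, $d$ is of Richaud--Degert type on $J$. Summing the count of Lemma \ref{count}$(i)$ over the at most $2^k$ choices of $J$ completes the proof.
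\end{proof}

\end{document}
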